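# An Exact Soundness Criterion for Lazy Supermartingales in Probabilistic Program Verification

Claude

*Autonomous unpublished manuscript*

## Abstract

We study supermartingale certificates that may take negative values. The most permissive rules of this kind, lazy lexicographic ranking supermartingales and lazy Streett supermartingales, certify almost-sure termination and $\omega$-regular properties of probabilistic programs. Their known soundness theorems place regularity assumptions on the sampling distributions. We determine exactly which assumption is needed.

First, we show that the lazy rules can fail even for linear programs with linear certificates. Second, we prove that they are sound for a distribution and a linear space of templates if and only if empirical means of template functions are at most their expectations with probability bounded away from zero. Finally, we show that a finite moment of order $2D$ suffices for polynomial templates of degree $D$, and that no weaker moment condition does. In particular, every polynomial lazy certificate is sound for Gaussian, exponential, Poisson and log-normal sampling.

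## 1 Introduction

***Probabilistic programs.*** Programs that flip coins and draw samples describe randomized algorithms, noisy controllers and statistical models. A basic question about such a program is whether it terminates, or satisfies a given $\omega$-regular property, with probability 1.

***Supermartingale certificates.*** The standard way to prove this is to find a function of the state that decreases in expectation. Ranking supermartingales [5], their lexicographic extension [3] and Streett supermartingales [2] all follow this pattern. They can be synthesized from linear or polynomial templates.

***Importance of negative values.*** These rules need a global lower bound on the certificate, which is a serious obstacle to synthesis. For example, no non-constant affine function of a Gaussian sample is bounded below. The bound cannot simply be dropped, because a very negative value reached with very small probability can account for all of the expected decrease [6, 11, 13].

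***Lazy certificates.*** Takisaka, Zhang, Wang and Liu [17] introduced *lazy* certificates. These must be non-negative only at the steps where they are required to decrease, provided that a negative certificate stays negative until it is reset. Takisaka, Qing and Zhang [16] recently extended the idea to polynomial certificates and $\omega$-regular properties.

***The soundness problem.*** The underlying question, raised in [17], is when negative values break soundness. Both papers give sufficient conditions on the sampling distributions. For polynomial certificates, the condition of [16] is verified there for distributions of bounded support. To our knowledge, it has remained open whether any such condition is necessary, and what the weakest one is.

***Our contributions.***

1. First, for every $q<2$ we give a linear program whose distributions have finite $q$-th moments, which has a linear lazy certificate, and which does not terminate almost surely (Theorem 5.2).
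2. Second, we give a necessary and sufficient condition for soundness (Theorem 6.9). The lazy rules are sound for samples $\xi_1,\xi_2,\dots$ and a linear space $V$ of templates exactly when
$$\inf_{f\in V,\;n\ge1}\ \mathbb P\Big(\tfrac1n\textstyle\sum_{i\le n}f(\xi_i)\le \mathbb E f(\xi_1)\Big)>0 .$$
3. Third, we show that for templates of degree $D$ a finite moment of order $2D$ suffices and is the optimal moment condition. For $D=1$, the criterion also admits all Pareto and Student distributions with a finite mean (Section 7).
4. Finally, we characterize the i.i.d. sequences all of whose martingale transforms converge or oscillate (Corollary 7.3). Sufficient conditions for this are classical [8, 12].

## 2 Preliminaries

### 2.1 Stochastic Processes and Martingales

We use the following standard facts [7, 18].

- A bounded submartingale $(W_t)$ converges almost surely (a.s.), and $W_t\le\mathbb E(W_\infty\mid\mathcal F_t)$.
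- *Lévy's zero-one law.* If $E\in\sigma(\bigcup_t\mathcal F_t)$, then $\mathbb P(E\mid\mathcal F_t)\to\mathbf 1_E$ a.s.
- *Ville's inequality.* A non-negative supermartingale started at $1$ ever reaches $c$ with probability at most $1/c$.

Let $Z_1,Z_2,\dots$ be independent with mean zero, and let $S_n=Z_1+\dots+Z_n$.

- *Kolmogorov's inequality.* We have $\mathbb P(\max_{k\le n}|S_k|>c)\le\operatorname{Var}(S_n)/c^2$.
- *The Marcinkiewicz–Zygmund inequality.* We have $\mathbb E|S_n|\ge\kappa\,\mathbb E(\sum_{i\le n}Z_i^2)^{1/2}$ for an absolute constant $\kappa>0$.

### 2.2 Programs and Semantics

***Programs.*** A program has finitely many labels and finitely many real variables. A *state* $s=(\ell,v)$ consists of a label and a valuation. Each state has a non-empty set of enabled *actions* in a standard Borel space, and the enabled pairs $(s,a)$ form a Borel set. Such a pair determines, in a Borel measurable way:

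- a distribution $\pi$ on labels, from a finite list fixed by the program;
- a valuation $v'$;
- optionally, a variable $z$ and one of finitely many *sampling distributions* $\mu_1,\dots,\mu_m$ on $\mathbb R$.

The next label is drawn from $\pi$. The next valuation is $v'$, with $z$ (if present) overwritten by an independent sample from the chosen $\mu_j$.

This model includes the control flow graphs of [17] and the program MDPs of [16]. We call a program *linear* if it has finitely many actions and affine guards and updates. We call it *polynomial* if its guards and updates are polynomial, with non-deterministic assignments allowed.

***Runs.*** A *scheduler* chooses enabled actions as a Borel, possibly randomized, function of the history. A scheduler and an initial state give a random run $s_0,a_0,s_1,a_1,\dots$. We let $\mathcal F_t$ be generated by $s_0,a_0,\dots,s_t,a_t$.

An *invariant* is a Borel set $I$ that contains the initial states and is a.s. closed under steps. For a function $\eta$ on states, $\mathbb X\eta(s,a)$ is the expected value of $\eta$ after the step $(s,a)$.

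## 3 Problem Statement

A *Streett pair* $(\mathit{Fin},\mathit{Inf})$ consists of two disjoint Borel sets of enabled pairs. A run *satisfies* it if the run visits $\mathit{Fin}$ finitely often or $\mathit{Inf}$ infinitely often. An $\omega$-regular property reduces to finitely many such pairs by a product with a deterministic automaton.

We state the rules of [16, 17] on state–action pairs, using the componentwise view of lexicographic certificates from [16].

**Definition 3.1 (Lazy Streett supermartingales).** A Borel function $\eta$ on states is a *lazy Streett supermartingale* (lazy SSM) for $(\mathit{Fin},\mathit{Inf})$ if, for some invariant $I$, every enabled pair $(s,a)\notin\mathit{Inf}$ with $s\in I$ satisfies:

- (L1) $\mathbb X\eta(s,a)\le\eta(s)-\mathbf 1_{\mathit{Fin}}(s,a)$;
- (L2) if $(s,a)\in\mathit{Fin}$, then $\eta(s)\ge0$;
- (L3) if $\eta(s)<0$, then almost every successor $s'$ has $\eta(s')<0$ or has all its enabled pairs in $\mathit{Inf}$.

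A run *terminates* if it reaches the absorbing label $\ell_{\rm out}$. A program is *a.s. terminating* if this has probability 1 for all schedulers and initial states.

**Definition 3.2 (Lazy lexicographic ranking supermartingales).** Let $\mathrm{lev}$ be a Borel map from enabled pairs to $\{0,\dots,d\}$ that vanishes exactly at $\ell_{\rm out}$. A tuple $(\eta_1,\dots,\eta_d)$ is a *lazy LexRSM* if each $\eta_k$ is a lazy SSM for the pair $(\{\mathrm{lev}=k\},\{\mathrm{lev}<k\})$.

**Lemma 3.3.** A run that satisfies all $d$ pairs of Definition 3.2 terminates.

*Proof.* Let $k$ be the least level that occurs infinitely often. If $k\ge1$, then the run violates the $k$-th pair. Hence $k=0$. ∎

***Templates.*** A *template space* for $\mu_j$ is a linear space $V_j$ of $\mu_j$-integrable Borel functions that contains the constants. A certificate $\eta$ *conforms* to $V_1,\dots,V_m$ if, for every step that samples $z$ from $\mu_j$ and every possible next label $\ell'$, the function
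$$u\mapsto\eta(\ell',v'[z\leftarrow u])$$
lies in $V_j$. A tuple conforms if each component does. Conformance makes $\mathbb X\eta$ finite.

The main example is the space $\mathcal P_D$ of polynomials of degree at most $D$, for a distribution with a finite $D$-th moment. A certificate that is polynomial of degree at most $D$ at every label conforms to $\mathcal P_D$. Conformance does not restrict how $\eta$ depends on the other variables.

***The problem.*** We say that the lazy rules are *sound* for $(\mu_j,V_j)_{j\le m}$ if, in every program that samples only from these distributions, conforming certificates imply the corresponding property almost surely. We ask for which $(\mu_j,V_j)_{j\le m}$ this holds.

## 4 Previous Approaches for Soundness of Lazy Rules

The standard obstruction is a loop that runs while $x\ge0$, starts with $x=0$, and in its $k$-th iteration sets $x:=-2^{k+1}$ with probability $2^{-k-1}$ [6, 16, 17]. The expected value of $x$ drops by 1 in each iteration, yet the loop terminates with probability at most $1/2$. This example lets the branching probability depend on the state, which our model excludes. The issue is whether a fixed distribution can have the same effect.

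***Linear certificates.*** Theorem 5.4 of [17] proves that linear lazy LexRSMs are sound for linear programs whose distributions are *well-behaved*. Informally, this condition ties the expected shortfall of an affine function below zero to the probability of a shortfall. It holds for distributions of bounded support and for normal distributions.

***Polynomial certificates.*** As [16] observes, the direct polynomial analogue of this condition fails even for the uniform distribution. That paper introduces *relative well-behavedness*, verifies it for bounded support [16, Proposition 4.9], and proves soundness by passing to a fractional power of $\max(\eta,0)$.

## 5 A Counterexample to the Lazy Rules

Both of our unsoundness results use one program scheme.

| Step | From | Guard | Effect | To | Level |
|---|---|---|---|---|---|
| $t_1$ | $\ell_1$ | $x\ge0$ | $x:=x-1$; *refill* | $\ell_2$ | 1 |
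| $t_2$ | $\ell_1$ | $x<0$ | none | $\ell_{\rm out}$ | 2 |
| $t_3$ | $\ell_2$ | $n\ge1\wedge x\ge0$ | sample $z$ | $\ell_3$ | 2 |
| $t_4$ | $\ell_2$ | true | none | $\ell_1$ | 2 |
| $t_5$ | $\ell_3$ | true | $x:=x+w$; $n:=n-1$ | $\ell_2$ | 2 |

Execution starts at $\ell_1$. The operation *refill* gives $n$ a non-negative value and may change auxiliary variables. The expression $w$ depends on $z$ and the auxiliary variables, and has mean zero over the sample $z$.

Informally, a gambler with fortune $x$ pays one unit to start a *round*, in which she may play up to $n$ fair games. A fair inner walk of growing length, combined with a unit decrement, is also the shape of the counterexample of Huang et al. [13] to a modular variant rule. In their program the certificate can recover from negative values, which (L3) forbids.

**Lemma 5.1.** Every instance of the scheme has the lazy LexRSM
$$\eta(\ell_1)=(x,1),\quad \eta(\ell_2)=(x,2n+2),\quad \eta(\ell_3)=(x+w,2n+1),\quad \eta(\ell_{\rm out})=(x,0).$$

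*Proof.* Use the invariant that $n\ge0$ at $\ell_2$ and $n\ge1$ at $\ell_3$, together with any invariant needed by *refill*.

The first component is non-negative at $t_1$ and drops by 1 there. It is preserved in expectation by $t_3$, and exactly by $t_2,t_4,t_5$. When it is negative, neither $t_1$ nor $t_3$ is enabled, so (L3) holds.

The second component is non-negative, and drops by at least 1 at each step of level 2. ∎

The next proof uses the mechanism of Durrett, Kesten and Lawler [9]. A fair game whose losses are rare and large behaves like a favorable game at suitable scales, and a few such games can cover all scales.

**Theorem 5.2.** For every $q\in[1,2)$ there is a linear program with a linear lazy LexRSM that is not a.s. terminating, although all its sampling distributions have finite $q$-th moments.

*Proof.* *The program.* Choose $\beta\in(q,2)$ and an integer $p$ with $p(2-\beta)\ge4$, so that $p\ge5$. Put $J_k=2^{k^2}$.

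For $0\le i<p$, let $W_i$ equal $J_k$ with probability $J_k^{-\beta}$ for each $k\ge1$ with $k\equiv i\pmod p$, and let it be $0$ otherwise. Then $\mathbb EW_i^q\le\sum_kJ_k^{q-\beta}<\infty$. Let $\mu_i$ be the law of $\mathbb EW_i-W_i$.

In the scheme, take $w=z$ and let the scheduler choose $\mu_i$ at $t_3$. Let *refill* be $n:=b;\ b:=2b$, with $b=1$ initially. Thus round $j=0,1,\dots$ allows $2^j$ games. The program and the certificate of Lemma 5.1 are linear.

*One stage.* For $k>p$, stage $k$ consists of
$$N_k=\lceil2J_{k-1}J_k^{\beta-1}\rceil\le3J_{k-1}J_k^{\beta-1}\le2^{2k^2}$$
games with distribution $\mu_i$, where $i=k\bmod p$. Write $W=W_i$ and $W'=W\mathbf 1_{W<J_k}$. Then
$$\mathbb P(W\ne W')\le2J_k^{-\beta},\qquad \mathbb EW-\mathbb EW'\ge J_k^{1-\beta},\qquad \operatorname{Var}W'\le kJ_{k-p}^{2-\beta}.$$

Call the stage *good* if $W=W'$ in all $N_k$ samples and all partial sums of $W'-\mathbb EW'$ have absolute value at most $J_{k-2}$. By a union bound and Kolmogorov's inequality, the stage fails to be good with probability at most
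$$\frac{6J_{k-1}}{J_k}+\frac{3k\,J_{k-1}J_k^{\beta-1}J_{k-p}^{2-\beta}}{J_{k-2}^2}\ \le\ \big(12+3k\,2^{p^2}\big)4^{-k}. \tag{1}$$
Here we used
$$(k-1)^2+(\beta-1)k^2+(2-\beta)(k-p)^2-2(k-2)^2=(6-2p(2-\beta))k+(2-\beta)p^2-7\le p^2-2k .$$

Suppose a good stage starts with $x\ge J_{k-2}$. After $r$ games, $x\ge rJ_k^{1-\beta}\ge0$. So all $N_k$ games are enabled, and the stage ends with $x\ge2J_{k-1}$.

*The scheduler.* Choose $k_0>p$ so that the bounds (1) for $k\ge k_0$ sum to at most $1/2$. Start with $x=J_{k_0-2}+2k_0^2+1$. Play stage $k$ in round $2k^2$ for each $k\ge k_0$, and leave every other round immediately.

Stage $k_0$ starts with $x=J_{k_0-2}$. Between stages $k$ and $k+1$ the gambler pays $4k+2\le J_{k-1}$. By induction, if all stages are good, then stage $k$ starts with $x\ge J_{k-2}$ for every $k$, and the program never terminates. This has probability at least $1/2$. ∎

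**Remark 5.3.** Some syntaxes allow only one assignment per step. In that case, split $t_1$ and $t_5$. At each new label, give $\eta_1,\eta_2$ the values they will have when the block is complete. Rank the new steps by a third component that counts the remaining assignments. The certificate remains linear and lazy.

## 6 Our Criterion

We first define the criterion and turn it into an exponential inequality. We then show that the inequality is sufficient for soundness, and finally that it is necessary.

### 6.1 Balanced Templates

**Definition 6.1 (Balance).** Let $V$ be a template space for $\mu$, and let $\xi,\xi_1,\xi_2,\dots$ be independent with law $\mu$. The pair $(\mu,V)$ is *balanced* if there is $c>0$ such that
$$\mathbb P\big(f(\xi_1)+\dots+f(\xi_n)\le n\,\mathbb Ef(\xi)\big)\ge c\qquad\text{for all }f\in V,\ n\ge1.$$

Informally, no fixed fair game from $V$ can be made nearly certain to win by repeating it. Write $Z_f=f(\xi)-\mathbb Ef(\xi)$. Jensen's inequality gives $\mathbb Ee^{-Z_f}\ge1$. We show that balance holds exactly when this inequality survives a uniform truncation.

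**Lemma 6.2.** Let $S_n$ be a sum of $n$ independent copies of a real random variable $Z$, and let $M>1$.

1. If $\mathbb E\min(e^{-Z},M)<1$, then $\mathbb P(S_n\le0)\le(2+\ln M)/M$ for some $n\ge1$.
2. If $\mathbb E\min(e^{-\lambda Z},M)\ge1$ for all $\lambda>0$, then $\mathbb P(S_n\le0)\ge e^{-2-(M+1)^2}$ for all $n\ge1$.

*Proof.* (1) Put $\Lambda=\ln M$, $r=\mathbb P(Z<-\Lambda)$ and $\rho=\mathbb E(e^{-Z}\mathbf 1_{Z\ge-\Lambda})$. The hypothesis says that $\rho+Mr<1$. Distinguishing whether some summand is below $-\Lambda$ gives
$$\mathbb P(S_n\le0)\le nr+\rho^n .$$
If $r=0$, take $n$ large. Otherwise take $n=\lceil\Lambda/(Mr)\rceil$. Then $nr\le(\Lambda+1)/M$ and $\rho^n\le e^{-nMr}\le1/M$.

(2) Put $Y_\lambda=\min(e^{-\lambda Z},M)$ and $g(\lambda)=\mathbb EY_\lambda^2$. The function $g$ is continuous and tends to 1 as $\lambda\to0$. Since $\mathbb EY_\lambda\ge1$,
$$\mathbb E(Y_\lambda-1)^2\le g(\lambda)-1. \tag{2}$$
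Fix $n$, and note that $2^{1/n}-1\le1/n$.

Suppose first that $g(\lambda)=2^{1/n}$ for some $\lambda$. From (2) and $0\le Y_\lambda\le M$,
$$\mathbb EY_\lambda^4=1+2(g(\lambda)-1)+\mathbb E(Y_\lambda^2-1)^2\le1+\frac{2+(M+1)^2}{n}.$$
Let $\Pi$ be the product of $Y_\lambda^2$ over the $n$ copies of $Z$. Then $\mathbb E\Pi=2$ and $\mathbb E\Pi^2\le e^{2+(M+1)^2}$. By Cauchy–Schwarz,
$$1\le\big(\mathbb E(\Pi\mathbf 1_{\Pi>1})\big)^2\le\mathbb E\Pi^2\cdot\mathbb P(\Pi>1).$$
Since $\Pi\le e^{-2\lambda S_n}$, the event $\Pi>1$ implies $S_n<0$. This gives the bound.

Otherwise $g(\lambda)<2^{1/n}$ for all $\lambda$. Letting $\lambda\to\infty$ in (2) gives $\mathbb P(Z>0)\le1/n$. For $n\ge2$ this yields $\mathbb P(S_n\le0)\ge(1-1/n)^n\ge1/4$. For $n=1$, letting $\lambda\to\infty$ in the hypothesis yields $\mathbb P(Z\le0)\ge1/M$. Both bounds exceed the claimed one. ∎

Since $V$ is closed under scalar multiplication, the lemma gives the following.

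**Corollary 6.3.** The pair $(\mu,V)$ is balanced if and only if there is $M>1$ with
$$\mathbb E\min(e^{-Z_f},M)\ge1\qquad\text{for all }f\in V. \tag{B}$$

**Lemma 6.4.** If $V$ spans a finite-dimensional subspace of $L^2(\mu)$, then $(\mu,V)$ is balanced.

*Proof.* All norms on a finite-dimensional space are equivalent. So there is $\delta>0$ with $\mathbb E|Z_f|\ge\delta\|Z_f\|_2$ for all $f\in V$.

Let $S_n$ be a sum of $n$ independent copies of $Z_f$, and let $\sigma=\|Z_f\|_2$. The case $\sigma=0$ is trivial. Otherwise, the Marcinkiewicz–Zygmund inequality and $(\sum Z_i^2)^{1/2}\ge n^{-1/2}\sum|Z_i|$ give $\mathbb E|S_n|\ge\kappa\delta\sigma\sqrt n$. Since $S_n$ has mean zero,
$$\tfrac12\kappa\delta\sigma\sqrt n\le\mathbb E\max(-S_n,0)\le\sigma\sqrt n\;\mathbb P(S_n<0)^{1/2}.$$
Hence $\mathbb P(S_n<0)\ge\kappa^2\delta^2/4$. ∎

### 6.2 Soundness

Inequality (B) holds at every scale with the same $M$. So however large a gambler's fortune is, her chance of escaping to infinity without being ruined is bounded away from 1. The next theorem makes this precise.

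**Theorem 6.5.** Let $(Z_t)_{t\ge1}$ be adapted to $(\mathcal F_t)$, and let $M>1$. Suppose that for every $t\ge0$ and every $\mathcal F_t$-measurable $\lambda>0$,
$$\mathbb E\big(\min(e^{-\lambda Z_{t+1}},M)\mid\mathcal F_t\big)\ge1 .$$
Then $S_t=Z_1+\dots+Z_t$ converges to a finite limit a.s. on the event $\{\inf_tS_t>-\infty\}$.

*Proof.* Fix a positive integer $K$. Put $R_t=S_t+K$ and $\tau=\inf\{t:R_t<0\}$. It suffices to prove convergence on $\{\tau=\infty\}$.

Fix a time $u$ and an $\mathcal F_u$-measurable $\lambda>0$. For $t\ge u$, define
$$W_t=\min\big(e^{-\lambda R_{\min(t,\tau)}},M\big).$$
If $\tau\le t$, then $W_{t+1}=W_t$. If $\tau>t$, then $W_t=e^{-\lambda R_t}\le1$, and so
$$W_{t+1}=\min(W_te^{-\lambda Z_{t+1}},M)\ge W_t\min(e^{-\lambda Z_{t+1}},M).$$
Thus $(W_t)_{t\ge u}$ is a bounded submartingale.

Taking $u=0$ and $\lambda=1$ shows that $R_t$ converges in $[0,\infty]$ a.s. on $\{\tau=\infty\}$. It remains to show that $E=\{\tau=\infty,\ R_t\to\infty\}$ is null.

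For arbitrary $u$, take $\lambda=1/(1+|R_u|)$. We have $W_\infty=0$ on $E$, and $W_\infty\le M$ always. On $\{\tau>u\}$ it follows that
$$e^{-1}\le W_u\le\mathbb E(W_\infty\mid\mathcal F_u)\le M\big(1-\mathbb P(E\mid\mathcal F_u)\big).$$
On $\{\tau\le u\}$ we have $\mathbb P(E\mid\mathcal F_u)=0$. Hence $\mathbb P(E\mid\mathcal F_u)\le1-1/(eM)$ for every $u$. By Lévy's zero-one law, $\mathbb P(E)=0$. ∎

As in [13], we now follow the certificate at every step, which avoids taking expectations at the ends of inner loops.

**Theorem 6.6 (Soundness).** Suppose that every $(\mu_j,V_j)$ is balanced and that $\eta$ is a conforming lazy SSM for $(\mathit{Fin},\mathit{Inf})$. Then, for all schedulers and initial states, almost every run satisfies $(\mathit{Fin},\mathit{Inf})$.

*Proof.* Put
$$X_t=\eta(s_t),\qquad Z_{t+1}=X_{t+1}-\mathbb X\eta(s_t,a_t),\qquad \Delta_t=X_t-\mathbb X\eta(s_t,a_t).$$
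Then
$$S_t:=\sum_{u=1}^tZ_u=X_t-X_0+\sum_{u<t}\Delta_u. \tag{3}$$

*Theorem 6.5 applies.* For each label distribution $\pi$, the space of all functions on labels is balanced by Lemma 6.4. Choose $M$ such that (B) holds for these finitely many spaces and for all $(\mu_j,V_j)$.

Condition on $\mathcal F_t$. Let $\ell'$ be the next label, and let $h(\ell')$ be the expected value of $X_{t+1}$ given $\ell'$. Write $Z_{t+1}=Z'+Z''$, where
$$Z'=h(\ell')-\mathbb X\eta(s_t,a_t),\qquad Z''=X_{t+1}-h(\ell').$$
The variable $Z'$ is a centered function of $\ell'$. Given $\ell'$, the variable $Z''$ is zero or has the law of $Z_f$ for some $f\in V_j$. Applying (B) first to $\lambda Z''$ and then to $\lambda Z'$, we obtain, for every $\lambda>0$,
$$\mathbb E\min(e^{-\lambda Z_{t+1}},M^2)\ge\mathbb E\big(\min(e^{-\lambda Z'},M)\min(e^{-\lambda Z''},M)\big)\ge\mathbb E\min(e^{-\lambda Z'},M)\ge1.$$
So Theorem 6.5 holds with constant $M^2$. In particular, $\mathbb P(S_t\to+\infty)=0$.

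*Violating runs have $S_t\to+\infty$.* Discard the null set of runs that leave the invariant or take a step exceptional for (L3). Consider a remaining run that avoids $\mathit{Inf}$ from some time $T$ on and visits $\mathit{Fin}$ infinitely often.

If $X_t<0$ for some $t\ge T$, then (L3) keeps $X$ negative forever, and (L2) forbids further visits to $\mathit{Fin}$. Hence $X_t\ge0$ for all $t\ge T$. By (L1), $\Delta_t\ge0$ for all $t\ge T$, and $\Delta_t\ge1$ infinitely often. Now (3) gives $S_t\to+\infty$. Such runs therefore form a null set. ∎

### 6.3 Necessity

If (B) fails badly, then one unit can be won with almost no risk of losing one.

**Lemma 6.7.** Suppose that $(\mu,V)$ is not balanced, and let $\varepsilon>0$. There are a mean-zero $f\in V$ and $N\ge1$ with the following property. With probability at least $1-\varepsilon$, the walk $\sum_{i\le n}f(\xi_i)$ first leaves $[-1,1)$ within $N$ steps, and does so upwards.

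*Proof.* Choose $M>1$ with $2M^{-1/2}\le\varepsilon$, and put $\Lambda=\ln M$. By Corollary 6.3 there is a mean-zero $f_0\in V$ such that $Z=f_0(\xi)$ satisfies
$$\rho:=\mathbb Ee^{-\max(Z,-\Lambda)}=\mathbb E\min(e^{-Z},M)<1 .$$
Let $S_n$ and $S_n'$ be the walks with steps $Z_i$ and $\max(Z_i,-\Lambda)$, respectively. A step below $-\Lambda$ from a point of $[-\Lambda/2,\Lambda/2)$ takes both walks below this interval. So the two walks leave the interval at the same time and on the same side.

The process $e^{-S_n'}$ is a non-negative supermartingale. By Ville's inequality, a downward exit has probability at most $e^{-\Lambda/2}=M^{-1/2}$. By Markov's inequality, the probability of no exit within $N$ steps is at most $e^{\Lambda/2}\rho^N$. This is at most $M^{-1/2}$ for large $N$. Take $f=2f_0/\Lambda$. ∎

**Theorem 6.8 (Necessity).** Suppose that $(\mu,V)$ is not balanced, and let $\varepsilon>0$. There is a program that samples only from $\mu$, has a conforming lazy LexRSM, and terminates with probability at most $\varepsilon$ under some scheduler. If $V=\mathcal P_D$, then the program and the certificate can be taken to be polynomial.

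*Proof.* For $k\ge1$, let $f_k,N_k$ be given by Lemma 6.7 with error $\varepsilon2^{-k}$. Use the scheme of Section 5, where *refill* lets the scheduler choose $n\ge0$ and an auxiliary variable $y$.

In general, take $w=f_y(z)$, with $f_y=0$ when $y$ is not a positive integer. If $V=\mathcal P_D$, instead let $y\in\mathbb R^D$ and take
$$w=\sum_{j=1}^Dy_j\,(z^j-\mathbb E\xi^j),$$
which represents every mean-zero element of $\mathcal P_D$. In both cases the certificate of Lemma 5.1 conforms to $V$.

Start with $x=2$. In its $k$-th round, the scheduler selects $f_k$ and $n=N_k$, and plays until the winnings of the round leave $[-1,1)$ or $n$ is exhausted.

Suppose the round begins with $x\ge2$ and the event of Lemma 6.7 occurs. Then $x\ge1$ after the payment, $x\ge0$ throughout the games, and $x\ge2$ at the end. With probability at least $1-\varepsilon$ this happens in every round, and the program never terminates. ∎

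Theorem 6.6, Lemma 3.3 and Theorem 6.8 give, in this order, the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ of our main result.

**Theorem 6.9 (Exact criterion).** For sampling distributions $\mu_1,\dots,\mu_m$ with template spaces $V_1,\dots,V_m$, the following are equivalent.

1. Every $(\mu_j,V_j)$ is balanced.
2. Conforming lazy SSMs are sound for almost-sure satisfaction of Streett pairs.
3. Conforming lazy LexRSMs are sound for almost-sure termination.

**Remark 6.10.** The lazy lexicographic SSMs of [16] are finite sequences of lazy SSMs whose pairs jointly imply the target property. Theorem 6.6 therefore covers them as well. The conditions (L1)–(L3) are unchanged, so existing synthesis procedures need no additional constraints.

## 7 Balanced and Unbalanced Distributions

We now evaluate the criterion for the usual templates.

**Corollary 7.1.**

1. If $\mu$ has a finite moment of order $2D$, then $(\mu,\mathcal P_D)$ is balanced. In particular, if all sampling distributions have all moments finite, then every polynomial lazy certificate is sound.
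2. Suppose that $\mu$ has a finite mean, and is either symmetric about it or in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then $(\mu,\mathcal P_1)$ is balanced.
3. The space of all $\mu$-integrable functions is balanced if and only if $\mu$ has finite support.

*Proof.* (1) This is a case of Lemma 6.4.

(2) Let $S_n=\sum_{i\le n}(\xi_i-\mathbb E\xi)$. We must bound $\mathbb P(S_n\le0)$ and $\mathbb P(S_n\ge0)$ away from zero. In the symmetric case both are at least $1/2$.

In the other case, $S_n/a_n$ converges in law, for suitable $a_n>0$, to a non-degenerate stable law with mean zero [10, Section XVII.5]. This law charges both open half-lines, so both probabilities have positive lower limits. They are also positive for each fixed $n$, because $\mathbb ES_n=0$.

(3) Finite support is a case of Lemma 6.4. If the support is infinite, there are intervals $B$ of arbitrarily small positive measure. For $f=-\mathbf 1_B$ and $n=1$, the probability in Definition 6.1 equals $\mu(B)$. ∎

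***An example.*** Let $\mu$ have mean zero and let $g$ be any Borel function. Consider the loop

```
while x >= 0 do
    z ~ μ;
    (x, y) := (x + y*z - 1, g(x, y))
od
```

Take $\eta=(x,1)$ at the loop head, $\eta=(x+yz-1,2)$ after the sample, and $\eta=(x,0)$ at the exit. Give the sampling step level 1 and the other two steps level 2. This is a lazy LexRSM conforming to $\mathcal P_1$.

Hence the loop terminates a.s. when $\mu$ is Gaussian, centered exponential, or centered Pareto with a finite mean. This holds however quickly $g$ increases the stake $y$.

The moment condition in Corollary 7.1(1) cannot be weakened.

**Proposition 7.2.** Let $D\ge1$, and let $\varphi:[0,\infty)\to[0,\infty)$ satisfy $\varphi(t)/t^{2D}\to0$ as $t\to\infty$. There is a distribution $\mu$ on the non-negative integers with $\mathbb E\xi^D<\infty$ and $\mathbb E\varphi(\xi)<\infty$ such that $(\mu,\mathcal P_D)$ is not balanced.

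*Proof.* Put $\omega_k=k^2(1+\omega_1+\dots+\omega_{k-1})$ and $p_0=1$. Choose integers $0<t_1<t_2<\cdots$ so large that $p_k=\omega_kt_k^{-2D}$ satisfies
$$p_k\le p_{k-1}/2,\qquad p_k\big(\varphi(t_k)+t_k^D\big)\le2^{-k}.$$
Let $\xi=t_k$ with probability $p_k$ for $k\ge1$, and let $\xi=0$ otherwise. Both required expectations are finite.

Fix $k$ and put $n=\lceil1/(kp_k)\rceil$. The probability that some $\xi_i$ with $i\le n$ is at least $t_k$ is at most $2np_k\le2/k+2p_k$.

The variable $U=\xi^D\mathbf 1_{\xi<t_k}$ satisfies $\mathbb E\xi^D-\mathbb EU\ge p_kt_k^D$ and $\operatorname{Var}U\le\omega_k/k^2$. By Chebyshev's inequality,
$$\mathbb P\Big(\sum_{i\le n}U_i\ge n\,\mathbb E\xi^D\Big)\le\frac{\omega_k/k^2}{np_k^2t_k^{2D}}=\frac{1}{k^2np_k}\le\frac1k .$$
So for $f(u)=-u^D$, the probability in Definition 6.1 is at most $3/k+2p_k$. This tends to zero as $k\to\infty$. ∎

Taking $\varphi(t)=t^{2D}/\ln(2+t)$ gives an unbalanced distribution with all moments below $2D$ finite. For linear programs with linear certificates, Corollary 7.1(1) and Theorem 5.2 show that the sharp moment order is 2.

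The same arguments give a statement that does not mention programs.

**Corollary 7.3.** Let $\xi_1,\xi_2,\dots$ be i.i.d. with mean zero and partial sums $S_n$. The following are equivalent.

1. We have $\inf_n\mathbb P(S_n\le0)>0$ and $\inf_n\mathbb P(S_n\ge0)>0$.
2. For every real predictable sequence $(y_i)$, almost surely the transform $\sum_{i\le n}y_i\xi_i$ either converges to a finite limit, or has lower limit $-\infty$ and upper limit $+\infty$.

*Proof.* Condition (1) says that $\mathcal P_1$ is balanced for the law of $\xi_1$. If it holds, apply Corollary 6.3 and Theorem 6.5 to the transform and to its negative.

If it fails, concatenate the walks of Lemma 6.7 with errors $2^{-k-1}$ for $k\ge1$, stopping each at its exit time or its time bound. With probability at least $1/2$, every walk gains at least 1 and never drops more than 1 below its starting point. On this event the transform tends to $+\infty$. ∎

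## 8 Related Works

***Supermartingale-based approaches.*** Ferrer Fioriti and Hermanns [11] drew attention to the difficulties that negative values cause in nested loops. Huang et al. [13] dispense with a global lower bound by requiring bounded differences and a strict decrease at every step. Chatterjee et al. [6] allow some lexicographic components to be negative, under an additional condition on expectations. Complete proof rules for $\omega$-regular properties are available with non-negative certificates [1], but they do not determine when a given signed certificate is valid.

***Comparison with [16, 17].*** The lazy rules, and the reduction of lexicographic certificates to single components, are due to these papers. They prove soundness under sufficient conditions. Theorem 6.9 gives a condition that is also necessary, for arbitrary template spaces. For polynomial certificates, it extends the verified class from bounded support to all distributions with enough finite moments. By Theorem 6.8, any hypothesis on $\mu$ that makes the rules sound for all certificates conforming to $\mathcal P_D$ implies ours.

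***Comparison with classical martingale theory.*** Gundy [12] and Davis [8] proved convergence-or-oscillation theorems for martingale transforms whose increments have comparable conditional $L^1$ and $L^2$ norms. Bramson, Quastel and Rosenthal [4] gave a related treatment that includes nearly symmetric increments. The finite-variance and symmetric cases of Theorem 6.5 are thus known, and Corollary 7.1(1) could also be derived from them. What we add is the exact condition (B), its equivalence with balance, and the converse.

Kesten and Maller [15] studied when $\mathbb P(S_n>0)$ can approach 1 for a single random walk. Switching among finitely many fair games was studied in [9, 14], and the distributions in Theorem 5.2 follow the idea of [9].

## 9 Conclusion

We proved that lazy supermartingale certificates are sound exactly for balanced distributions and templates. For polynomial templates of degree $D$, this makes a finite moment of order $2D$ the optimal moment assumption.

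Our necessity proof lets the program choose the scale of each bet. For certificates that are linear in all variables, only finitely many scales are available. In that subclass we have shown that balance is sufficient and that the second moment is the sharp moment order, but we do not claim that balance is necessary.

## References

[1] A. Abate, M. Giacobbe, S. Ichtchenko, D. Roy. Complete ω-regular supermartingale certificates. arXiv:2605.21134, 2026.

[2] A. Abate, M. Giacobbe, D. Roy. Stochastic omega-regular verification and control with supermartingales. CAV 2024.

[3] S. Agrawal, K. Chatterjee, P. Novotný. Lexicographic ranking supermartingales: an efficient approach to termination of probabilistic programs. POPL 2018.

[4] M. Bramson, J. Quastel, J. S. Rosenthal. When can martingales avoid ruin? Manuscript, 2004 (withdrawn by its authors in view of [8]).

[5] A. Chakarov, S. Sankaranarayanan. Probabilistic program analysis with martingales. CAV 2013.

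[6] K. Chatterjee, E. K. Goharshady, P. Novotný, J. Zárevúcky, Đ. Žikelić. On lexicographic proof rules for probabilistic termination. FM 2021.

[7] Y. S. Chow, H. Teicher. *Probability Theory: Independence, Interchangeability, Martingales.* Springer, 3rd edition, 1997.

[8] B. Davis. Divergence properties of some martingale transforms. *Ann. Math. Statist.* 40 (1969), 1852–1854.

[9] R. Durrett, H. Kesten, G. Lawler. Making money from fair games. In *Random Walks, Brownian Motion, and Interacting Particle Systems*, Birkhäuser, 1991.

[10] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II. Wiley, 2nd edition, 1971.

[11] L. M. Ferrer Fioriti, H. Hermanns. Probabilistic termination: soundness, completeness, and compositionality. POPL 2015.

[12] R. F. Gundy. The martingale version of a theorem of Marcinkiewicz and Zygmund. *Ann. Math. Statist.* 38 (1967), 725–734.

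[13] M. Huang, H. Fu, K. Chatterjee, A. K. Goharshady. Modular verification for almost-sure termination of probabilistic programs. OOPSLA 2019.

[14] H. Kesten, G. F. Lawler. A necessary condition for making money from fair games. *Ann. Probab.* 20 (1992), 855–882.

[15] H. Kesten, R. A. Maller. Infinite limits and infinite limit points of random walks and trimmed sums. *Ann. Probab.* 22 (1994), 1473–1513.

[16] T. Takisaka, H. Qing, L. Zhang. Weakly non-negative supermartingales for omega-regular verification. arXiv:2607.17798, 2026.

[17] T. Takisaka, L. Zhang, C. Wang, J. Liu. Lexicographic ranking supermartingales with lazy lower bounds. CAV 2024. arXiv:2304.11363.

[18] D. Williams. *Probability with Martingales.* Cambridge University Press, 1991.
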